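\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\title{An exactly solvable particle system and Yaglom limit approximation of general absorbed Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a Fleming--Viot type system of $N$ particles in which a particle that receives a jump stays dormant until the newcomer is absorbed. For a general absorbed Markov process, its stationary distribution is an explicit product of Green kernels. For diffusions, the system is non-explosive and ergodic from every configuration, with no condition on the boundary or on the growth of the drift.

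We deduce that the system approximates the Yaglom limit whenever this limit exists, without any cut-off. The bias is exponentially small in $N$ if the conditioned process converges exponentially fast. We also bound the cost of reaching equilibrium. It is polylogarithmic in the accuracy for diffusions in arbitrary bounded domains and for competitive Lotka--Volterra systems.
\end{abstract}

\noindent\textit{Key words:} interacting particle system, Fleming--Viot system, product form, quasi-stationary distribution, Yaglom limit.

\noindent\textit{MSC 2020:} Primary 60K35, 65C35; secondary 60J25, 60J60.

\section{Introduction}

Let $X$ be a Markov process absorbed at a time $\tau$, for instance a diffusion absorbed at the boundary of an open set $D\subset\RR^d$. We want to compute its Yaglom limit
\begin{equation}\label{yaglom}
\nu=\lim_{t\to\infty}\PP_\mu(X_t\in\cdot\mid t<\tau).
\end{equation}
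The standard method is the Fleming--Viot system of Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM,BHM}. In it, $N$ particles move as independent copies of $X$, and an absorbed particle jumps onto a uniformly chosen survivor. Three questions have guided the study of this system.

The first one is whether the jumps can accumulate in finite time. This is excluded under regularity conditions in \cite{Vil11,BBF,GK,Vil14}. Kwa\'snicki \cite{Kwa} excluded it for two Brownian particles in any bounded domain, and found their invariant measure. In general, however, the system is not well defined. It explodes for every $N$ under a strongly singular drift \cite{BBP}. For every $N\geq3$, Lin and Lu \cite{LL} recently built a bounded domain where the Brownian system explodes. To treat the singular drifts of population models, Villemonais \cite{Vil11} cuts off the domain and takes two successive limits, for which no rate is given.

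The second question is whether the stationary system selects $\nu$ as $N\to\infty$. Its stationary distribution is explicit only in special cases \cite{CT,Kwa}. When there are several quasi-stationary distributions, selection has required specific arguments, as in \cite{AFGJ,Tough}.

The third question is the size of the error. For absorption at a boundary, the best bound on the bias that we know is $O(1/N)$, for Brownian motion in a smooth bounded domain \cite{CCJS}.

We show that the three questions have general answers after one change in the model: \emph{a particle which receives a jump becomes dormant until the newcomer is absorbed}. The particles then form $M\geq2$ piles, and only the top particle of each pile moves. A particle absorbed at the bottom of a pile restarts from $\mu$.

In Section \ref{s2}, we prove that this system is exactly solvable, with no symmetry or regularity assumption. If $G$ is the Green kernel of $X$, the stationary weight of a configuration is the product over the piles $(x_1,\dots,x_h)$ of
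\[
\mu G(dx_1)\,G(x_1,dx_2)\cdots G(x_{h-1},dx_h).
\]
We obtain non-explosion and ergodicity along the way. For symmetric processes, there is a version which does not involve $\mu$ and which is the usual Fleming--Viot system when $N=2$.

In Section \ref{s3}, we prove that the moving particles of the high piles converge in law to $\nu$ whenever the limit \eqref{yaglom} exists. If the convergence in \eqref{yaglom} is exponential, the bias is $O(e^{-cN})$ for fixed $M$. We then show how to reach equilibrium using only simulations of $X$. A sample with error $\varepsilon$ in total variation costs $O(\log^4(1/\varepsilon))$ jumps in arbitrary bounded domains and for competitive Lotka--Volterra systems. It costs a power of $1/\varepsilon$ under the general Lyapunov criterion of \cite{CV23}.

Several ingredients have precedents. Lemma \ref{key} extends the computation behind \cite{Kwa}. The product form resembles that of closed networks of preemptive last-come-first-served queues \cite{BCMP,Kelly}; here, in addition, a customer inherits the state of the one it interrupts. Exchanging length between two ends of a path is the idea of reptation Monte Carlo \cite{BM}. The measures $\mu G^k/\mu G^k1$ are the iterates of the renewal map of \cite{FKMP}. Section \ref{s32} uses canonical paths \cite{SJ} and weak Poincar\'e inequalities \cite{RW}.

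Our results concern the modified system and do not settle any open question on the classical one. Also, in the case $p=\infty$ of Hypothesis \ref{H3}, a polylogarithmic cost, with a smaller exponent, can be derived from the bounds of \cite{ALV} on a finite horizon path sampler. We know of no such bounds that cover the case $p<\infty$.

\section{An interacting particle process with dormant particles}\label{s2}

\subsection{Construction of the process}

Let $X$ be a Markov process with right-continuous paths in a Polish space $E$, up to an absorption time $\tau>0$. We set
\[
P_tf(x)=\EE_x(f(X_t);\,t<\tau),\qquad G=\int_0^\infty P_t\,dt,
\]
and assume that the kernels $P_t$ are Borel. The total variation norm is $\|\alpha\|=\sup_{|f|\leq1}|\alpha(f)|$. A probability measure $\mu$ on $E$, for instance a Dirac mass, is fixed.

\begin{hypothesis}\label{H1}
For all $k\geq0$, the number $m_k=\mu G^k1=\EE_\mu(\tau^k)/k!$ is finite.
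\end{hypothesis}

\begin{remark}\label{clock}
This is no restriction for the computation of \eqref{yaglom}. We may also absorb $X$ at an independent exponential time of rate $a>0$, which we call the \emph{clock}. The conditional distributions are unchanged, and $G1\leq1/a$.
\end{remark}

A \emph{word} is a finite sequence $A=(x_1,\dots,x_k)$ of points of $E$, called its letters, and $|A|=k$ is its length. We write $Ax$ for $A$ followed by $x$, and $A^-$ for $A$ without its last letter. We set $r_A=\delta_{x_k}$ if $k\geq1$, and $r_\emptyset=\mu$. Let $w$ be the measure on words which gives mass $1$ to $\emptyset$ and whose restriction to $E^k$ is
\[
w_k(dx_1\cdots dx_k)=\mu G(dx_1)\,G(x_1,dx_2)\cdots G(x_{k-1},dx_k).
\]
The mass of $w_k$ is $m_k$, and
\begin{equation}\label{rec}
w_{k+1}(dA\,dx)=w_k(dA)\,r_AG(dx).
\end{equation}

Fix $N\geq M\geq2$. The state space $\cZ$ consists of the $M$-tuples $(A_1,\dots,A_M)$ of non-empty words of total length $N$. We call $A_i$ the $i$-th \emph{pile} and $h_i=|A_i|$ its \emph{height}. Its last letter is the position of a moving particle. Its other letters are the positions of dormant particles. The process $(Z_t)$ is built as follows.
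\begin{itemize}
\item The $M$ moving particles evolve as independent copies of $X$ until one of them, say that of pile $i$, is absorbed. We call this a \emph{death}.
\item If $h_i\geq2$, the particle below it wakes up. The absorbed particle chooses a pile $j\neq i$ uniformly, jumps to the position of its moving particle and is put on top of it. The particle on which it lands becomes dormant.
\item If $h_i=1$, the absorbed particle stays in pile $i$ and restarts from a point with law $\mu$.
\item The construction is repeated from the new configuration.
\end{itemize}
Let $T_1<T_2<\cdots$ be the death times. We say that the process is \emph{well defined} if, almost surely, no two deaths are simultaneous and $T_n\to\infty$.

Let $\Pi$ be the restriction of $w^{\otimes M}$ to $\cZ$, and $\pi=\Pi/\Pi(\cZ)$. Under $\pi$, the probability of the heights $(h_1,\dots,h_M)$ is proportional to $\prod_im_{h_i}$. Given the heights, the piles are independent, and the moving particle of a pile of height $k$ has law
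\begin{equation}\label{muk}
\mu_k=\mu G^k/m_k .
\end{equation}

The next assumption is only used for the second part of the theorem below and in Section \ref{sym}.

\begin{hypothesis}\label{H2}
There is a non-zero $\sigma$-finite measure $\ell$ on $E$ such that $P_t(x,\cdot)$ is equivalent to $\ell$ for all $t>0$ and $x\in E$.
\end{hypothesis}

\begin{remark}
Let $D$ be any connected open set and $q:D\to\RR^d$ any locally Lipschitz drift. Consider $dX_t=dB_t+q(X_t)dt$, absorbed when it has left every compact subset of $D$. Girsanov's theorem, applied on an exhaustion of $D$, shows that Hypothesis \ref{H2} holds with the Lebesgue measure. It also holds for irreducible chains on a countable set.
\end{remark}

\begin{theorem}\label{th1}
Assume that Hypothesis \ref{H1} holds. Then the process is well defined from $\pi$-almost every configuration, and $\pi$ is a stationary distribution.

If Hypothesis \ref{H2} also holds, then the process is well defined from every $z\in\cZ$, and
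\[
\|\PP_z(Z_t\in\cdot)-\pi\|\xrightarrow[t\to\infty]{}0,\qquad
\frac1t\int_0^tf(Z_s)\,ds\xrightarrow[t\to\infty]{}\pi(f)\quad\PP_z\text{-a.s.}
\]
for every bounded measurable $f$.
\end{theorem}

The proof rests on an identity for independent copies of $X$, which we establish first.

\subsection{An identity for the first death}

\begin{lemma}\label{key}
Let $\alpha_1,\dots,\alpha_M$ be probability measures on $E$ such that $\alpha_iG1<\infty$. Define the finite measure
\[
\gamma=\sum_{j=1}^M\alpha_1G\otimes\cdots\otimes\alpha_{j-1}G\otimes\alpha_j\otimes\alpha_{j+1}G\otimes\cdots\otimes\alpha_MG .
\]
Run $M$ independent copies of $X$ with initial measure $\gamma$, and let $T$ be the first absorption time.
\begin{enumerate}
\item The occupation measure of $(X^1_t,\dots,X^M_t)_{t<T}$ is $\bigotimes_j\alpha_jG$.
\item Almost everywhere, exactly one copy is absorbed at time $T$. On the event that it is the $i$-th one, the distribution of $(X^j_T)_{j\neq i}$ is the measure $\bigotimes_{j\neq i}\alpha_jG$.
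\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $f_j\geq0$, set $\varphi_j(t)=\alpha_jGP_tf_j=\int_t^\infty\alpha_jP_sf_j\,ds$. This function is absolutely continuous and decreases to $0$. For almost every $t$,
\[
\gamma P_t^{\otimes M}(f_1\otimes\cdots\otimes f_M)=-\Big(\prod_j\varphi_j\Big)'(t).
\]
Integrating in $t$ proves the first point.

Fix $i$ and set $\Phi=\prod_{j\neq i}\varphi_j$. We compute the integral of $\prod_{j\neq i}f_j(X^j_T)$ on the event that the $i$-th copy is absorbed strictly before the others. The term $j=i$ of $\gamma$ contributes $\EE_{\alpha_i}\Phi(\tau)$. Under the initial measure $\alpha_iG$, the absorption time has density $\PP_{\alpha_i}(\tau>t)$. Hence the other terms contribute
\[
-\int_0^\infty\PP_{\alpha_i}(\tau>t)\,\Phi'(t)\,dt=\Phi(0)-\EE_{\alpha_i}\Phi(\tau).
\]
The sum is $\Phi(0)=\prod_{j\neq i}\alpha_jGf_j$, as claimed. Taking all $f_j=1$ and summing over $i$, we find the total mass of $\gamma$. Simultaneous absorptions are therefore negligible.
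\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{s23}

Let $\cY$ be the set of $(A_1,\dots,A_M;i)$ such that $\sum_j|A_j|=N-1$ and $A_j\neq\emptyset$ for $j\neq i$. Let $J_i:\cZ\to\cY$ erase the last letter of pile $i$ and record the label $i$. Let $Y_n\in\cY$ be the state of the system at time $T_n$, after the death and before the jump. Then $(Y_n)$ is a Markov chain, whose kernel we denote by $Q$. The system can be started from $Y_0\in\cY$, in which case it begins with a jump. Let $\rho$ be the finite measure on $\cY$ which equals $w^{\otimes M}$ for each value of the label.

\begin{proof}[Proof of the first part]
Start from $Y_0$ distributed according to $\rho$. Consider words $(A_1,\dots,A_M)$ of total length $N-1$, with $A_i\neq\emptyset$ for all $i\neq j$. If $A_j\neq\emptyset$, each of the $M-1$ labels $i\neq j$ sends the absorbed particle to pile $j$ with probability $1/(M-1)$. If $A_j=\emptyset$, the only possible label is $j$, and it sends the particle to pile $j$. In both cases, a letter with law $r_{A_j}$ is appended to $A_j$ with total weight one.

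Call \emph{body} the tuple $(B_1,\dots,B_M)$ of possibly empty words formed by the dormant particles. By the preceding observation and \eqref{rec}, the distribution of $Z_0$ is obtained as follows. The body is weighted by $w^{\otimes M}$, and the moving particles are weighted by the measure $\gamma$ of Lemma \ref{key} with $\alpha_j=r_{B_j}$. The lemma and \eqref{rec} now give
\begin{equation}\label{balance}
\rho Q=\rho,\qquad \EE_\rho\int_0^{T_1}f(Z_s)\,ds=\Pi(f).
\end{equation}
The lemma also shows that simultaneous deaths are $\PP_\rho$-negligible.

Under the finite measure $\PP_\rho$, the durations $T_{n+1}-T_n$ form a stationary sequence of positive variables. By Poincar\'e's recurrence theorem, their sum is infinite. The Markov property and the second identity in \eqref{balance} then show that the process is well defined from $\Pi$-almost every state. Finally, for bounded $f$,
\[
\EE_\Pi f(Z_t)=\EE_\rho\int_t^{T_1+t}f(Z_s)\,ds
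=\Pi(f)+\EE_\rho\int_{T_1}^{T_1+t}f(Z_s)\,ds-\EE_\rho\int_0^tf(Z_s)\,ds .
\]
The last two terms cancel because $\rho Q=\rho$.
\end{proof}

\begin{proof}[Proof of the second part]
We may assume that $\ell$ is finite. On each component of $\cZ$ or $\cY$, the measures $\Pi$ and $\rho$ are equivalent to a power of $\ell$. We use the following fact \cite[Theorem 1]{Tierney}. If a Markov chain is irreducible with respect to an invariant probability, this is its only invariant probability. If the chain is also aperiodic, it converges in total variation from almost every point.

\emph{Step 1: the law of $\tau$.} Since $\PP_\mu(\tau=\infty)=0$, we have $\PP_x(\tau=\infty)=0$ for $\ell$-almost every $x$, hence for every $x$. Given $t>0$, choose $s\in(0,t)$ such that $\PP_\ell(\tau=s)=0$. The Markov property at time $t-s$ gives $\PP_x(\tau=t)=0$. Thus deaths are never simultaneous, and $(Y_n)$ is defined from every state. Moreover $\PP_x(\tau\leq u)>0$ for all $x$ and $u>0$. Otherwise $P_{u/2}1=1$ almost everywhere, and by iteration $\tau$ would be infinite.

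\emph{Step 2: absolute continuity.} Fix $z\in\cZ$. An \emph{itinerary} specifies, for finitely many steps, the pile where the death occurs and the pile which receives the jump. Suppose that the moving particles start a step at $x_1,\dots,x_M$. On the event that the death occurs in pile $i$, the positions of the survivors have distribution
\[
\int\PP_{x_i}(\tau\in ds)\bigotimes_{j\neq i}P_s(x_j,\cdot).
\]
This measure is equivalent to $\ell^{\otimes(M-1)}$. By Step 1, it remains so if the step is required to be arbitrarily short. By induction, along any admissible itinerary, the joint distribution of the positions of all survivors at times $T_1,\dots,T_n$ is equivalent to a power of $\ell$.

Call a letter of $Y_n$ \emph{old} if its particle has been dormant during $[0,T_n)$. The other letters of $Y_n$ are distinct coordinates of the preceding vector, and the itinerary determines which ones. Their joint distribution is therefore equivalent to a power of $\ell$.

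There are itineraries which bring each pile in turn down to height one, and then reach any prescribed heights and label. So $(Y_n)$ is $\rho$-irreducible, and it is ergodic under $\PP_\rho$. In particular, $\PP_\rho$-almost everywhere, each pile is emptied infinitely often, and every dormant particle eventually wakes up. Using the same itineraries with short steps, followed by a period without death, we also get
\begin{equation}\label{lower}
\pi\ll\PP_z(Z_t\in\cdot)\qquad\text{for all }z\in\cZ,\ t>0 .
\end{equation}

\emph{Step 3: old letters disappear.} Suppose that, with positive $\PP_z$-probability, some initially dormant particle never wakes up. Then there is an itinerary of some length $n$ such that, with positive probability, it is followed, $Y_n$ has old letters, and none of their particles ever wakes up.

Given $Y_n=y$, the probability of the last event does not depend on the values of the old letters, because a dormant particle has no influence before it wakes up. By Step 2, this probability vanishes for $\rho$-almost every $y$. By Fubini's theorem, it vanishes for almost every value of the other letters. Since these have an absolutely continuous distribution, we have a contradiction.

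\emph{Step 4: conclusion.} Almost surely, some $Y_n$ has no old letter. On that event, the distribution of $Y_n$ is absolutely continuous with respect to $\rho$. Hence two properties which hold $\PP_\rho$-almost everywhere also hold $\PP_z$-almost surely. The first is $T_n\to\infty$. The second is the convergence of time averages, which follows from Birkhoff's theorem and \eqref{balance}.

By Steps 2 and 3, the mass of the singular part of $\PP_z(Z_t\in\cdot)$ with respect to $\pi$ tends to $0$. By \eqref{lower}, the chain $(Z_n)_{n\in\mathbb N}$ is $\pi$-irreducible and aperiodic. It thus converges from $\pi$-almost every state, and therefore from $z$. The distance to $\pi$ is non-increasing in $t$, which ends the proof.
\end{proof}

\subsection{The symmetric case}\label{sym}

When $X$ is symmetric, two piles can be glued at their bottoms, and $\mu$ is no longer needed. The state is a single word $(x_1,\dots,x_N)$, in which only $x_1$ and $x_N$ move. When one of them is absorbed, it jumps onto the other one:
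\[
(x_1,\dots,x_N)\longmapsto
\begin{cases}
(x_2,\dots,x_N,x_N)&\text{if $x_1$ is absorbed},\\
(x_1,x_1,\dots,x_{N-1})&\text{if $x_N$ is absorbed}.
\end{cases}
\]
We call this process the \emph{chain}. For $N=2$, it is the Fleming--Viot system studied in \cite{Kwa}.

\begin{theorem}\label{thchain}
Let $N\geq3$. Assume that Hypothesis \ref{H2} holds, that $P_t$ is symmetric with respect to $\ell$, and that $s_k=\ell(G^{k-1}1)$ is finite for $k=N-1$ and $k=N$. Then all conclusions of Theorem \ref{th1} hold for the chain, with
\[
\pi(dx_1\cdots dx_N)=s_N^{-1}\,\ell(dx_1)\,G(x_1,dx_2)\cdots G(x_{N-1},dx_N).
\]
The number of deaths per unit time converges almost surely to $2s_{N-1}/s_N$.
\end{theorem}

\begin{proof}
Let $v_k=\ell(dx_1)G(x_1,dx_2)\cdots G(x_{k-1},dx_k)$. By symmetry, $v_{k+1}$ is obtained from $v_k$ by adding a letter with the kernel $G$ at either end. Let $\cY=E^{N-1}\times\{\text{left},\text{right}\}$, where the label is the side of the death. Let $\rho$ equal $v_{N-1}$ for each label.

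After the jump, the body $(x_2,\dots,x_{N-1})$ is weighted by $v_{N-2}$. The two ends are weighted by the measure $\gamma$ of Lemma \ref{key}, with $\alpha_1=\delta_{x_2}$ and $\alpha_2=\delta_{x_{N-1}}$. Hence \eqref{balance} holds with $\Pi=v_N$. The rest of Section \ref{s23} is unchanged, except that old letters are now removed by $N$ consecutive deaths on the same side. Birkhoff's theorem gives $T_n/n\to s_N/(2s_{N-1})$.
\end{proof}

\section{Approximation of the Yaglom limit}\label{s3}

We return to the system with $M$ piles. We assume that $\PP_\mu(\tau>t)>0$ for all $t$, and we set $\nu_t=\PP_\mu(X_t\in\cdot\mid t<\tau)$.

Take a configuration with law $\pi$, and let $\xi_1,\dots,\xi_M$ be its moving particles. For $1\leq L\leq N/M$, the set $I=\{i:h_i\geq L\}$ is not empty. We define the empirical stationary distribution
\[
\cX=\frac1{|I|}\sum_{i\in I}\delta_{\xi_i}.
\]

\begin{theorem}\label{th2}
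Assume that Hypothesis \ref{H1} holds, and let $\nu$ be a probability measure on $E$. The constants $c,C>0$ below do not depend on $L$, $M$ or $N$.
\begin{enumerate}
\item If $f$ is bounded and $\nu_t(f)\to\nu(f)$, then $\EE\cX(f)\to\nu(f)$ as $L\to\infty$, uniformly in $M\geq2$ and $N\geq LM$.
\item If $d(t)=\sup_{s\geq t}\|\nu_s-\nu\|$ tends to $0$, then
\[
\|\EE\cX-\nu\|\leq\sup_{k\geq L}\|\mu_k-\nu\|\leq d(cL)+C2^{-L/2}.
\]
\item If $d(t)$ decays exponentially and $N\geq CLM$, then, for $|f|\leq1$ and $u>0$,
\[
\PP\big(|\cX(f)-\nu(f)|>u+Ce^{-cL}\big)\leq2e^{-Mu^2/4}+2^{-M}.
\]
\end{enumerate}
\end{theorem}

One may take $M=2$ and $L=N/2$, so that two moving particles are enough. Under Hypothesis \ref{H2}, $\EE\cX(f)$ is the almost sure limit of a time average along a single run, by Theorem \ref{th1}.

We prove Theorem \ref{th2} in Section \ref{s31}, study the cost of reaching equilibrium in Section \ref{s32} and give examples in Section \ref{s33}.

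\subsection{Convergence of the empirical stationary distributions}\label{s31}

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{muk}, $\EE\cX$ is a convex combination of the $\mu_k$ with $k\geq L$. Moreover,
\[
\mu_k=\int_0^\infty\nu_t\,\chi_k(dt),\qquad\text{where}\quad
\chi_k(dt)=\frac{t^{k-1}\,\PP_\mu(\tau>t)}{(k-1)!\,m_k}\,dt
\]
is a probability measure. Since $k!\,m_k\geq(2s)^k\,\PP_\mu(\tau>2s)$, we have
\begin{equation}\label{chi}
\chi_k([0,s])\leq\frac{s^k}{k!\,m_k}\leq\frac{2^{-k}}{\PP_\mu(\tau>2s)} .
\end{equation}
This proves the first point.

Assume that $d(t)\to0$, and choose $b>0$ such that $\theta=\PP_\nu(\tau>b)>0$. Then
\begin{equation}\label{ratio}
\left|\frac{\PP_\mu(\tau>(j+1)b)}{\PP_\mu(\tau>jb)}-\theta\right|=|\nu_{jb}(P_b1)-\nu(P_b1)|\leq d(jb).
\end{equation}
Hence $\PP_\mu(\tau>t)\geq c_0e^{-\Lambda t}$ for some $c_0,\Lambda>0$. The second point follows from \eqref{chi} with $s=ck$ and $c=(\log2)/(4\Lambda)$.

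Assume that $d(t)$ decays exponentially, and write $\theta=e^{-\lambda b}$. The errors in \eqref{ratio} are summable, so $e^{\lambda t}\PP_\mu(\tau>t)$ stays in an interval $[1/\kappa,\kappa]$. Hypothesis \ref{H1} forces $\lambda>0$, and then $\lambda^km_k\in[1/\kappa,\kappa]$. The law of the heights thus has density at most $\kappa^{2M}$ with respect to the uniform law on the compositions of $N$ into $M$ parts. Under the uniform law, $j<M$ given heights are all at most $L$ with probability at most
\[
L^j\binom{N-j-1}{M-j-1}\Big/\binom{N-1}{M-1}\leq(LM/N)^j .
\]
Taking $j=\lceil M/2\rceil$, we obtain, if $N\geq16\kappa^4LM$,
\[
\PP(|I|<M/2)\leq(2\kappa^2)^M(LM/N)^{M/2}\leq2^{-M}.
\]
Given the heights, the $\xi_i$, $i\in I$, are independent, and their laws are within $Ce^{-cL}$ of $\nu$. Hoeffding's inequality gives the third point.
\end{proof}

\subsection{The cost of reaching equilibrium}\label{s32}

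\begin{hypothesis}\label{H3}
The process has a clock of rate $a>0$, as in Remark \ref{clock}. There are $\lambda>0$, $\kappa\geq1$ and $p\in(1,\infty]$ such that, with $H(x)=\sup_{t\geq0}e^{\lambda t}\PP_x(\tau>t)$,
\begin{enumerate}
\item $e^{\lambda t}\PP_\mu(\tau>t)\geq1/\kappa$ for all $t\geq0$;
\item if $p<\infty$, then $e^{\lambda t}\mu P_t(H^p)\leq\kappa$ for all $t\geq0$; if $p=\infty$, then $H\leq\kappa$.
\end{enumerate}
\end{hypothesis}

Adding the clock replaces $\lambda$ by $\lambda+a$ and does not affect these two conditions.

\begin{remark}\label{lyap}
Suppose that $P_1$ satisfies Condition (E) of Champagnat and Villemonais \cite{CV23}, with Lyapunov function $\varphi_1\geq1$ and constants $\theta_1<\theta_2$. Let $1<p<\log\theta_1/\log\theta_2$. By \cite[Section 2]{CV23}, there are an eigenfunction $\eta$ and constants $C$ and $\beta<1$ such that, for $\varphi=\varphi_1$ and for $\varphi=\varphi_1^{1/p}$,
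\[
|e^{\lambda n}P_nf(x)-\eta(x)\nu(f)|\leq C\beta^n\varphi(x)\qquad\text{whenever }|f|\leq\varphi,
\]
with $\eta\leq C\varphi$ and $\nu(\varphi)<\infty$. So $H^p\leq C\varphi_1$. If $\mu(\varphi_1)<\infty$ and $\mu(\eta)>0$, both conditions of Hypothesis \ref{H3} follow at integer times. They extend to all times by monotonicity, Jensen's inequality and the bound $H\leq e^\lambda(1+P_sH)$ for $s\in[0,1]$.
\end{remark}

From now on $M=2$. For $N=k+1$, consider the set $\Gamma=\{(A,\emptyset;2):|A|=k\}\subset\cY$, which we identify with $E^k$. Let $R_k$ be the kernel of the successive returns of $(Y_n)$ to $\Gamma$. In other words, we observe the first pile each time the second one is emptied. We set
\[
S_k=\tfrac12(\mathrm{Id}+R_k),\qquad \bar w_k=w_k/m_k .
\]
Since $\rho Q=\rho$, the kernels $R_k$ and $S_k$ preserve $\bar w_k$.

The sampling procedure has three parameters $k$, $n$ and $n_{\max}$. It starts from $A=\emptyset$ and repeats the following round until $|A|=k$.
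\begin{itemize}
\item Run one copy of $X$ from $r_A$. If it is absorbed by the clock, append its position at that time to $A$.
\item Otherwise, if $j=|A|\geq1$, update $A$ with the kernel $S_j^n$, by running the system with $j+1$ particles.
\end{itemize}
The output is the last letter of $A$. If $n_{\max}$ deaths have been simulated before the end, the procedure stops with an arbitrary output. The mean time between two deaths is at most $1/a$, so we measure the cost by the number of deaths.

\begin{theorem}\label{th3}
Assume that Hypothesis \ref{H3} holds. For all $k\geq1$ and $\varepsilon\in(0,1/2)$, one can choose $n$ and $n_{\max}$ so that the law of the output is within $\varepsilon$ of $\mu_k$, and the expected number of deaths is at most
\[
Ck^3\log(k/\varepsilon)\quad\text{if }p=\infty,\qquad
Ck^3\big(k^{3/2}/\varepsilon\big)^{4/(p-1)}\quad\text{if }p<\infty .
\]
The constant $C$ depends only on $a/\lambda$, $\kappa$ and $p$.
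\end{theorem}

If $d(t)$ decays exponentially, Theorem \ref{th2} allows us to take $k$ of order $\log(1/\varepsilon)$. The cost of a sample within $\varepsilon$ of $\nu$ is then $O(\log^4(1/\varepsilon))$ if $p=\infty$. It is $\varepsilon^{-o(1)}$ if Hypothesis \ref{H3} holds for every finite $p$.

In the proofs, we rescale time so that $\lambda=1$, and the value of $C$ may change from line to line. Since $H\geq1$, Hypothesis \ref{H3} gives, for all $j\geq0$,
\begin{equation}\label{bounds}
G^j1\leq H,\qquad 1/\kappa\leq m_j\leq\kappa,\qquad \mu G^j(H^p)\leq\kappa\ \text{ if }p<\infty .
\end{equation}

\begin{proposition}\label{poinc}
For $k\geq1$, $K\geq1$ and $f:E^k\to[-1,1]$,
\[
\Var_{\bar w_k}(f)\leq CkK^2\,\bar w_k\big(f(f-R_kf)\big)+CkK^{1-p}.
\]
If $p=\infty$, this holds with $K=\kappa$ and without the last term.
\end{proposition}

\begin{proof}
Let $h(y)$ be the expected value of $f$ at the first visit of $(Y_n)_{n\geq0}$ to $\Gamma$, starting from $y$, with the value $0$ if there is no visit. Almost everywhere, $Qh=h$ outside $\Gamma$, while $h=f$ and $Qh=R_kf$ on $\Gamma$. Since $\rho Q=\rho$,
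\[
\cD:=\EE_\rho\big[(h(Y_1)-h(Y_0))^2\big]=2\rho\big(h(h-Qh)\big)=2w_k\big(f(f-R_kf)\big).
\]

\emph{Step 1: $h$ is close to a function of the body.} Keeping only the deaths caused by the clocks, we get
\begin{equation}\label{e1}
\sum_{i=1}^2\EE_\rho\int_0^{T_1}\big(h(J_iZ_s)-h(Y_0)\big)^2ds\leq\cD/a .
\end{equation}
By \eqref{balance}, this implies $\Pi\big((h\circ J_1-h\circ J_2)^2\big)\leq2\cD/a$.

Write a configuration as $(Ax,By)$. Under $\pi$, the points $x$ and $y$ are independent given the body $(A,B)$. The function $h\circ J_1$ does not depend on $x$, and $h\circ J_2$ does not depend on $y$. Let $F(A,B)\in[-1,1]$ be the conditional mean of $h\circ J_1$ given the body. By conditional independence,
\begin{equation}\label{e2}
\sum_{i=1}^2\Pi\big((h\circ J_i-F)^2\big)=\Pi\big((h\circ J_1-h\circ J_2)^2\big)\leq2\cD/a .
\end{equation}
The body is constant on $[0,T_1)$. So \eqref{balance}, \eqref{e1} and \eqref{e2} yield
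\begin{equation}\label{e3}
\EE_\rho\big[T_1\,(h(Y_0)-F(Z_0))^2\big]\leq6\cD/a .
\end{equation}

\emph{Step 2: neighbouring bodies.} Set $g(A)=r_AG1\leq1/a$. Let $A,B$ be non-empty words with $|A|+|B|=k$, and let $\upsilon=(A,B;1)\in\cY$. The configurations mapped to $\upsilon$ by $J_1$ have body $(A,B^-)$, and their total $\Pi$-weight is $g(A)\,w(dA)\,w(dB)$.

If $Y_0=\upsilon$, the body of $Z_0$ is $(A^-,B)$, and
\[
\EE_\upsilon T_1=\int_0^\infty r_AP_s1\;r_BP_s1\,ds\geq\frac a2\,g(A)g(B).
\]
This is Chebyshev's correlation inequality under the exponential law of rate $a$, applied to the three non-increasing functions $e^{as}r_AP_s1$, $e^{as}r_BP_s1$ and $e^{-as}$.

We compare $h(\upsilon)$ with $F(A,B^-)$ by \eqref{e2}, and with $F(A^-,B)$ by \eqref{e3}. Integrating over all such pairs $(A,B)$, we obtain
\begin{equation}\label{e4}
\cE:=\int\big(F(A,B^-)-F(A^-,B)\big)^2g(A)g(B)\,w(dA)\,w(dB)\leq28\,\cD/a^2 .
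\end{equation}

\emph{Step 3: paths.} Let $l=k-1$ and $W(dA)=g(A)w_l(dA)$, a measure of mass $m_k$. Denote by $A_{[j]}$ the word formed by the first $j$ letters of $A$. By \eqref{bounds}, the image of $W$ under $A\mapsto A_{[j]}$ is
\[
(r_UG^{l-j+1}1)\,w_j(dU)\leq(r_UGH)\,w_j(dU).
\]
Call a word $U$ \emph{bad} if $r_UGH>Kg(U)$. If $p=\infty$ and $K=\kappa$, no word is bad. If $p<\infty$, Jensen's inequality gives $r_UGH\leq K^{1-p}\,r_UG(H^p)$ for a bad word. By \eqref{bounds}, the words having a bad prefix then have $W$-measure at most $k\kappa K^{1-p}$.

For two words $A,B$ of length $l$, we write
\[
F(A,\emptyset)-F(\emptyset,B)=\sum_{j=1}^{l}\Big(F(A_{[j]},B_{[k-j]}^-)-F(A_{[j]}^-,B_{[k-j]})\Big).
\]
When neither word has a bad prefix, we apply the Cauchy--Schwarz inequality to this sum. Otherwise we use $|F|\leq1$. This gives
\[
\iint\big(F(A,\emptyset)-F(\emptyset,B)\big)^2\,W(dA)\,W(dB)\leq kK^2\cE+CkK^{1-p}.
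\]
Let $\bar F=m_k^{-1}\int F(\emptyset,B)\,W(dB)$. By Jensen's inequality, the right-hand side also bounds $m_k\int(F(A,\emptyset)-\bar F)^2\,W(dA)$. Finally, the term $i=2$ of \eqref{e2}, restricted to $\{h_2=1\}$, gives
\[
m_1\int\big(f(Ax)-F(A,\emptyset)\big)^2\,w_k(dA\,dx)\leq2\cD/a .
\]
The last two bounds, together with \eqref{bounds} and \eqref{e4}, show that $\bar w_k((f-\bar F)^2)\leq CkK^2\cD+CkK^{1-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Step 1: mixing.} Let $1\leq j\leq k$, $|f|\leq1$ and $V_n=\Var_{\bar w_j}(S_j^nf)$. Since $R_j$ is a contraction of $L^2(\bar w_j)$, we have $\bar w_j((S_jf)^2)\leq\bar w_j(f^2)-\frac12\bar w_j(f(f-R_jf))$. Proposition \ref{poinc} then gives, for some $C_1\geq1$,
\[
V_n\leq C_1kK^2(V_n-V_{n+1})+C_1kK^{1-p}.
\]
If $p=\infty$, this implies $V_n\leq e^{-n/(Ck)}$.

If $p<\infty$, set $v_n=V_n/(2C_1k)$ and $b=2/(p-1)$. As long as $v_n>0$, the choice $K=v_n^{-b/2}$ gives $v_n-v_{n+1}\geq v_n^{1+b}/(2C_1k)$. By convexity, $v_{n+1}^{-b}\geq v_n^{-b}+b/(2C_1k)$. Hence $V_n\leq Ck(k/n)^{(p-1)/2}$.

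We choose $n$ of order $k\log(k/\varepsilon)$ in the first case, and of order $k(k^{3/2}/\varepsilon)^{4/(p-1)}$ in the second, so that $V_n\leq(\varepsilon/k)^2$. Then
\begin{equation}\label{mix}
\|\sigma S_j^n-\sigma(1)\bar w_j\|\leq\varepsilon/k\qquad\text{for every measure }0\leq\sigma\leq\bar w_j .
\end{equation}

\emph{Step 2: the cost of a round.} By Kac's inequality, the mean return time of $(Y_n)$ to $\Gamma$ under $\bar w_j$ is at most
\[
\frac{\rho(\cY)}{\rho(\Gamma)}=\frac2{m_j}\sum_{i=0}^{j-1}m_im_{j-i}\leq Ck .
\]
A round started from $\bar w_j$ thus uses at most $Ckn$ deaths on average.

\emph{Step 3: comparison with an ideal procedure.} We first ignore $n_{\max}$. Let $\mathsf K$ be the kernel of a round, words of length $k$ being left fixed. Let $\mathsf K_0$ be the kernel obtained by replacing $S_j^n$ with an exact draw from $\bar w_j$. The first part of a round appends a letter with the sub-probability distribution $a\,r_AG$. By \eqref{rec}, for $j<k$,
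\[
\bar w_j\mathsf K_0=e_j\bar w_{j+1}+(1-e_j)\bar w_j,\qquad e_j=a\,m_{j+1}/m_j\geq a/\kappa^2 .
\]
Therefore $\sigma_i=\delta_\emptyset\mathsf K_0^i$ is a convex combination of $\bar w_0,\dots,\bar w_k$, and the numbers $u_i=\sigma_i(|A|<k)$ satisfy $\sum_iu_i\leq Ck$. By \eqref{mix}, $\|\sigma_i\mathsf K-\sigma_{i+1}\|\leq u_i\varepsilon/k$.

Let $A^i$ be the word after $i$ rounds of the actual procedure. We define decreasing events $\Omega_i$ such that the distribution of $A^i$ on $\Omega_i$ is at most $\sigma_i$. The event $\Omega_0$ is the whole space. Given $\Omega_i$ and the run, $\Omega_{i+1}$ occurs with probability
\[
\frac{d(\sigma_i\mathsf K\wedge\sigma_{i+1})}{d(\sigma_i\mathsf K)}(A^{i+1}).
\]
The required bound follows by induction, and $\PP(\Omega_i\setminus\Omega_{i+1})\leq u_i\varepsilon/k$.

Hence $\Omega=\bigcap_i\Omega_i$ has probability at least $1-C\varepsilon$. On $\Omega$, the distribution of the final word is at most $\bar w_k$. By Step 2, the expected number of deaths on $\Omega$ is at most $Ckn\sum_iu_i\leq Ck^2n$.

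Now take $n_{\max}=\lceil k^2n/\varepsilon\rceil$. By Markov's inequality, the procedure is stopped with probability at most $C\varepsilon$. So the law of its output is within $C\varepsilon$ of $\mu_k$. Its expected cost is at most $Ck^2n+n_{\max}\PP(\Omega^c)\leq Ck^2n$. It remains to replace $\varepsilon$ by $\varepsilon/C$.
\end{proof}

\subsection{Examples}\label{s33}

\subsubsection{Arbitrary bounded domains}

Let $X$ be a Brownian motion in a connected open set $D$ of finite volume $|D|$. This includes the domains of \cite{LL}. Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $-\frac12\Delta$, and $\phi>0$ the first eigenfunction, normalized in $L^2$. The Yaglom limit $\nu$ has density $\phi/\int\phi$.

By Theorem \ref{thchain}, the chain is well defined and ergodic from every configuration, for all $N\geq3$. At equilibrium, the density of $x_i$ is proportional to $G^{i-1}1\cdot G^{N-i}1$. The spectral theorem gives
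\[
\Big\|\lambda_1^kG^k1-\Big(\int\phi\Big)\phi\Big\|_{L^2}\leq|D|^{1/2}(\lambda_1/\lambda_2)^k .
\]
It follows that
\[
\|\pi(x_N\in\cdot)-\nu\|\leq\frac{2|D|}{(\int\phi)^2}\Big(\frac{\lambda_1}{\lambda_2}\Big)^{N-1}.
\]
The same estimate shows that the death rate per moving particle converges to $\lambda_1$ exponentially fast in $N$. It also shows that the density of $x_i$ tends to $\phi^2$ in $L^1$ when $i$ and $N-i$ tend to infinity.

More generally, consider a uniformly elliptic diffusion with H\"older coefficients on $\RR^d$, absorbed outside a bounded connected open set. By \cite[Theorem 1.1]{CV23}, $d(t)$ decays exponentially, and $e^{\lambda t}\PP_x(\tau>t)$ converges uniformly to a positive function. After adding a clock, Theorem \ref{th2} applies in full, and Theorem \ref{th3} applies with $p=\infty$.

\subsubsection{Population models}

Under the assumptions of Cattiaux and M\'el\'eard \cite{CM}, which are those of \cite[Theorem 3.1]{Vil11}, the Yaglom limit exists. Theorems \ref{th1} and \ref{th2} then give an approximation on the whole domain, with the single limit $N\to\infty$. This covers the logistic Feller diffusion and the weakly cooperative Lotka--Volterra system considered in \cite{Vil11}.

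For competitive Lotka--Volterra Feller diffusions in any dimension, the conditional distributions converge exponentially fast, uniformly in the starting point \cite[Theorem 1.2]{CV21}. No symmetry of the interactions is needed. Applying \eqref{ratio} to each Dirac mass shows that $H$ is bounded, so Theorem \ref{th3} applies with $p=\infty$.

\subsubsection{The Wright--Fisher diffusion}

Consider $dX_t=\sqrt{X_t(1-X_t)}\,dB_t-X_t\,dt$ on $(0,1)$, absorbed at $0$. This is the test case of \cite{Vil11}, and its Yaglom limit is $\nu(dx)=2(1-x)dx$. The process is symmetric with respect to $x^{-1}(1-x)dx$. The functions $x$ and $x(2x-1)$ are eigenfunctions of the generator, with eigenvalues $-1$ and $-3$. For $\mu(dx)=6x(1-x)dx$, we get
\[
\mu_k(dx)=\frac{1+3^{-k}(2x-1)}{1-3^{-k-1}}\,\nu(dx),\qquad\|\mu_k-\nu\|\leq3^{-k}.
\]
With $M=2$, $N=30$ and $L=15$, the stationary bias is below $10^{-7}$.

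\subsubsection{Brownian motion with constant drift}

Let $X_t=x+B_t-t$ be absorbed at $0$. This process has a continuum of quasi-stationary distributions, and its conditional distributions do not converge exponentially fast. The density of $\nu_t$ is proportional to $e^{-y-y^2/(2t)}\sinh(xy/t)$. Hence $\nu(dy)=ye^{-y}dy$ and $d(t)=O(1/t)$.

By Theorem \ref{th2}, the system with $M=2$ and $L=N/2$ selects $\nu$ with bias $O(1/N)$. For the classical system, selection is the main theorem of \cite{Tough}. Hypothesis \ref{H3} fails here, and we claim no bound on the time needed to reach equilibrium.

\end{document}
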